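\documentclass[preprint,3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}_{M,J}}

\begin{document}
\begin{frontmatter}

\title{Sharp Depth Thresholds and Stable Limits for the Scattering Transform of Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the scattering transform of a Gaussian process with activation $|\cdot|^p$ when the depth $M$ and the last scale $2^J$ grow together. For $p>1$ we prove a phase transition governed by $\theta=\lim 2p^{1-M}J\ln 2$. If $\theta\ge 2$, the last wavelet layer is asymptotically Gaussian, so the quadratic network has a chi-square limit. If $0<\theta<2$, it converges instead to a $\theta$-stable moving average. The critical scale $\exp(p^{M-1})$ is the same for all the compactly supported wavelets, inputs and inner scales that we consider. For the modulus, $p=1$, we prove a Berry--Esseen bound at every depth with explicit dependence on the depth. Along consecutive inner scales, $J$ of order $M^2$ suffices for the modulus, whereas every $p>1$ needs $J$ exponential in $M$.
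\end{abstract}

\end{frontmatter}

\section{Introduction}

Mallat's scattering transform (ST) \cite{Mallat} is a convolutional network whose filters are wavelets. Along a path of scales $j_1,\dots,j_M$, it maps a signal $X$ to
\[
U[j_1,\dots,j_M]X=\Big|\cdots\big||X\star\psi_{j_1}|^p\star\psi_{j_2}\big|^p\cdots\star\psi_{j_M}\Big|^p .
\]
The original choice is the modulus, $p=1$, which is used for audio \cite{AM} and for intermittent processes \cite{BMBM}. The quadratic choice $p=2$ can be computed entirely in the Fourier domain \cite{BG}.

For stationary inputs, contraction and energy properties are studied in \cite{Mallat,Wald,CKK}. Less is known about the distribution of the output. For two layers, a central limit theorem with fractional Brownian input appears in \cite{BMBM}. Liu, Sheu and Wu obtained central and non-central limits for two layers \cite{LSW23,LSW24}, and Gaussian approximations for one pooled layer \cite{LSWavg}. The work closest to ours is their paper \cite{LSW22}. It shows that for $p=2$ and each fixed $M$, the normalized output tends to a chi-square process as $j_M\to\infty$, with total variation error $O(2^{-j_M/2})$.

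Two questions remain. First, the constant in that error is an unspecified function of $M$, so the theorem does not say when a deep network is close to its limit, or what happens when it is not. Second, the proof uses a finite Wiener chaos expansion, which the modulus does not have. The behavior of ST beyond two layers is singled out as open in \cite{LSW22}, and for the modulus we know of no limit theorem with a nondegenerate limit there.

We answer both questions for real, compactly supported wavelets. Fix inner scales $j_1<j_2<\cdots$, give the network of depth $M$ the last scale $2^J$, and put
\[
\theta_M=\frac{2J\ln 2}{p^{M-1}} .
\]
Suppose that $p>1$, that $\sum_m p^{-m}j_m<\infty$, and that $M\to\infty$ with $\theta_M\to\theta$. Theorems \ref{thm:threshold} and \ref{thm:stable} describe the last layer before its activation.
\begin{itemize}
\item If $\theta>2$, it is asymptotically Gaussian after division by its standard deviation. If $\theta<2$, the same quotient tends to zero in probability.
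\item If $0<\theta<2$ and the first layer is smooth, another normalization gives a $\theta$-stable moving average. At $\theta=2$ the limit is Gaussian.
\end{itemize}
Thus the chi-square limit of \cite{LSW22} sets in at $J\sim 2^{M-1}/\ln 2$. For the modulus, Theorem \ref{thm:modulus} bounds the Kolmogorov distance to the normal law by $2^{C\sum_{m<M}(1+j_m)-cJ}$, with $C$ and $c$ independent of the depth.

For sums of high powers or exponentials of \emph{independent} variables with a prescribed tail, transitions from Gaussian to stable limits are known. They are due to Schlather \cite{Sch}, Bovier, Kurkova and L\"owe \cite{BKL}, Ben Arous, Bogachev and Molchanov \cite{BBM}, and Bogachev \cite{Bog}. The form of our index, and the last step of our proof, come from that theory. The difficulty here is that the summand is the output of a network of growing depth with sign-changing filters. Its tail must be controlled when the level changes by a constant factor, which is much finer than a large deviation estimate.

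We show that a large output comes from one localized peak of the input, and that this peak passes stably through all layers. We then dilate the noise near the peak and use homogeneity. Several ingredients have well-known ancestors: blocking of dependent exponential sums \cite{BMR}, resampling of the noise \cite{Wu}, concentration of near-extremizers \cite{Lions}, and radial decomposition of homogeneous functions of a Gaussian vector \cite{HKP}. For the modulus, the main point is a variance lower bound. We obtain it by iterating an inequality of Cram\'er--Rao type (cf.\ \cite{Cac}) through the layers.

Section \ref{sec:prelim} contains the assumptions and tools, Section \ref{sec:main} the results, and Section \ref{sec:proof} the proofs. Table \ref{tab} collects the notation.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
{\bf Symbol} & {\bf Description}\\
\midrule
$a_m=2^{j_m}$, $a=a_{M-1}$, $N=2^J$ & Inner scales, largest inner scale, last scale\\
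$Y=X\star\psi_{j_1}$ & First wavelet layer\\
$U_m$, $U=U_{M-1}$ & Maps from $Y$ to the output of layer $m$, and of layer $M-1$\\
$n=p^{M-1}$ & Degree of homogeneity of $U$\\
$G_m=U_m^{p^{-m}}$ & Root of $U_m$ that is homogeneous of degree one\\
$\T$, $v_{M,J}$ & Last wavelet layer and its standard deviation\\
$B$, $F$ & Block length and output mass of one block of noise\\
\bottomrule
\end{tabular}
\caption{Frequently used symbols.}\label{tab}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Positive constants $c,C$ may change from line to line. They never depend on $M$, $J$ or $B$. Limits and $o(\cdot)$ refer to $M\to\infty$ unless stated otherwise. For a random variable, $\|\cdot\|_q=(\E|\cdot|^q)^{1/q}$, $q>0$.

\subsection{Scattering transform}

\begin{Assumption}\label{A1}
The wavelet $\psi$ is real, nonzero, supported in $[-1,1]$, H\"older continuous with exponent $\gamma\in(0,1]$, and $\int\psi=0$.
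\end{Assumption}

Put $\psi_j=2^{-j}\psi(2^{-j}\cdot)$ and $L=\max(1,\|\psi\|_1)$. By the Weierstrass theorem there is a least $\nu\ge1$ with $c_\psi:=\int t^\nu\psi(t)\,dt\neq0$. Since the lower moments vanish,
\begin{equation}\label{moment}
\int\psi_j(t-s)\,(2^{-j}t)^\nu\,dt=c_\psi\qquad\text{for all } s\in\R,\ j\in\mathbb Z .
\end{equation}

Fix $p\ge1$ and integers $0\le j_1<j_2<\cdots$. Other compact supports, and negative $j_1$, reduce to this setting by rescaling time. Note that $a_{m+1}\ge2a_m$ and $a_1+\dots+a_m\le 2a_m$. For a continuous function $y$ define
\[
T_1y=y,\qquad U_my=|T_my|^p,\qquad T_{m+1}y=U_my\star\psi_{j_{m+1}},\qquad G_my=(U_my)^{p^{-m}} .
\]
For $M\ge2$ and an integer $J>j_{M-1}$, set
\[
\T=UY\star\psi_J,\qquad v_{M,J}^2=\E\,\T(0)^2 .
\]
The output of the network is $U[j_1,\dots,j_{M-1},J]X=|\T|^p$.

We use two elementary inequalities. Let $p>1$ and $C_0=L^{1/(p-1)}$. Iterating the bound $G_{m+1}y(t)\le L^{p^{-m}}\sup_{|s-t|\le a_{m+1}}G_my(s)$ gives
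\begin{equation}\label{growth}
G_my(t)\le C_0^{\,p^{1-k}}\sup_{|s-t|\le2a_m}G_ky(s),\qquad 1\le k\le m,
\end{equation}
where $G_1y=|y|$. For every $p\geq 1$, the mean value theorem applied in each layer gives
\begin{equation}\label{lip}
|U_my-U_m\tilde y|(t)\le (pL)^m\prod_{l=1}^m\Theta_l^{(p-1)p^{l-1}}\cdot\big(\pi_m\star|y-\tilde y|\big)(t).
\end{equation}
Here $\Theta_l$ is the maximum of $G_ly$ and $G_l\tilde y$ on $[t-2a_m,t+2a_m]$, and $\pi_m$ is a fixed probability measure on $[-2a_m,2a_m]$. In particular, for fixed $m$, the map $y\mapsto G_my(t)$ is uniformly continuous on bounded subsets of $C[t-2a_m,t+2a_m]$.

\subsection{Stationary Gaussian processes}

\begin{Assumption}\label{A2}
We have $Y(t)=\int g(t-u)\,dW(u)$, where $W$ is a two-sided Brownian motion and $g$ is real and nonzero. For some $\kappa\in(0,1/4]$,
\[
|g^{(s)}(t)|\le C_s(1+|t|)^{-1-\kappa},\qquad s=0,1,2 .
\]
We call $Y$ \emph{smooth} if this holds for all $s\geq 0$.
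\end{Assumption}

\begin{Remark}\label{rem:ex}
Let $\psi\in C^2$, and let $X$ be a moving average whose kernel $f$ is locally integrable and satisfies $|f^{(\nu)}(t)|\le C|t|^{-1-\kappa}$ for large $|t|$. Then $g=f\star\psi_{j_1}$ satisfies Assumption \ref{A2} by Taylor's formula, and $Y$ is smooth if $\psi\in C^\infty$. Examples are the Ornstein--Uhlenbeck process and the long-range dependent processes with $f(t)=(1+t)^{-\alpha}1_{t>0}$, $1/2<\alpha<1$. The same argument covers fractional Brownian motion of Hurst index $H$ when $\nu>H+1/2$.
\end{Remark}

For a Borel set $E\subset\R$ put
\[
Y^E(t)=\int_Eg(t-u)\,dW(u),\qquad \rho_E(t)^2=\int_E(1+|t-u|)^{-2-2\kappa}du .
\]
From $\sup_{[t,t+1]}|f|\le\int_t^{t+1}(|f|+|f'|)$ and Minkowski's inequality for the sub-Gaussian norm,
\begin{equation}\label{sup}
\PP\Big(\sup_{[t,t+1]}|(Y^E)^{(s)}|>r\Big)\le2\exp\big(-c_sr^2/\rho_E(t)^2\big).
\end{equation}
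This holds for $s=0,1$, and for all $s$ if $Y$ is smooth.

For a finite set $\Gamma\subset\R$, let $(e_i)$ be an orthonormal basis of the span of $\{g(t-\cdot)1_E:t\in\Gamma\}$, and put $h_\Gamma=\sum_i(\int e_i\,dW)\,e_i$. Then $\|h_\Gamma\|_2^2$ is chi-square with at most $|\Gamma|$ degrees of freedom, so
\begin{equation}\label{chi}
\PP(\|h_\Gamma\|_2>r)\le\eps^{-|\Gamma|/2}e^{-(1-\eps)r^2/2},\qquad 0<\eps<1 .
\end{equation}
Moreover $Y^E-g\star h_\Gamma$ vanishes on $\Gamma$. If $\Gamma$ contains a grid of mesh $\eta$, with at least $s$ points, in an interval $I$, then Lagrange's interpolation remainder gives
\begin{equation}\label{interp}
\sup_I|Y^E-g\star h_\Gamma|\le(s\eta)^s\Big(\sup_I|(Y^E)^{(s)}|+\|g^{(s)}\|_2\|h_\Gamma\|_2\Big).
\end{equation}

\subsection{Classical tools}

For $0<\theta<2$, let $Z_\theta$ be a two-sided L\'evy process with no Gaussian part and L\'evy measure $\theta x^{-1-\theta}dx$ on $(0,\infty)$. Its drift is immaterial, because we only integrate functions of mean zero. Let $Z_2$ be a Brownian motion. We use the following facts.

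\begin{itemize}
\item[(F1)] For martingale differences $\xi_i$ and $1\le q\le2$, $\E|\sum \xi_i|^q\le2\sum\E|\xi_i|^q$ \cite{vBE}. Hence, by Jensen's inequality, a centered function $\mathcal R\in L^q$ of countably many independent variables satisfies $\E|\mathcal R|^q\le2\sum_i\E|\mathcal R-\mathcal R^{(i)}|^q$. Here $\mathcal R^{(i)}$ is obtained by resampling the $i$-th variable.
\item[(F2)] If $\mathcal A=-\mathcal A$ is a measurable set of paths and $h\in L^2(E)$, the Cameron--Martin formula gives $\PP(Y^E\in g\star h+\mathcal A)\ge e^{-\|h\|_2^2/2}\,\PP(Y^E\in\mathcal A)$.
\item[(F3)] Let $\xi_M\ge0$, $K_M\to\infty$ and $0<\theta<2$. Suppose that $K_M\PP(\xi_M>x)\to x^{-\theta}$ for all $x>0$, and that $\lim_{\eta\to0}\limsup_MK_M\E[\xi_M^2;\xi_M\le\eta]=0$. Then the sum of $K_M$ independent copies of $\xi_M-\E[\xi_M;\xi_M\le1]$ converges in law to $Z_\theta(1)$, for a suitable drift \cite[Ch.~15]{Kal}.
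\item[(F4)] Let $D$ be the Malliavin derivative over a Hilbert space $\mathcal H$. For $T\in\mathbb D^{1,2}$ we have $D|T|=\operatorname{sgn}(T)DT$. If $\xi$ is an $\mathcal H$-valued element of the first chaos, then $\E\langle DT,\xi\rangle=\E[T\,\Xi]$, where $\Xi=D^*\xi$ lies in the second chaos. Moreover $\E\Xi^2\le2\E\|\xi\|^2_{\mathcal H}$, and $\|\Xi\|_r\le r\|\Xi\|_2$ for $r\ge2$ \cite[Ch.~1]{Nua}.
\end{itemize}

\section{Main Results}\label{sec:main}

Assumptions \ref{A1} and \ref{A2} are in force from now on.

\subsection{Reduction to Independent Blocks}

A \emph{test function} is a compactly supported $\gamma$-H\"older function $\varphi$ with $\int\varphi=0$. Put
\[
S(\varphi)=\int\varphi(t/N)\,UY(t)\,dt .
\]
Since $N\T(Nt)=S(\psi(t-\cdot))$, the laws of these variables determine the finite dimensional distributions of $\T$. In this subsection $N\geq 1$ may be any real number.

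For an integer $B\geq 1$, let $B_i=[iB,(i+1)B)$ and
\[
F_i=\int_{(i-1)B}^{(i+2)B}UY^{B_i}(t)\,dt,\qquad \varphi_i=\frac1B\int_{B_i}\varphi(t/N)\,dt,\qquad S_B(\varphi)=\sum_i\varphi_iF_i .
\]
The $F_i$ are independent copies of $F:=F_0$. Because $\sum_i\varphi_i=0$, subtracting a common constant from the $F_i$ does not change $S_B(\varphi)$.

Let $H_q$ be the least constant such that
\begin{equation}\label{Hq}
\Big\|\int_t^{t+1}|UY_1-UY_2|\Big\|_q\le H_q\sup_{|s-t|\le3a}\|Y_1(s)-Y_2(s)\|_2
\end{equation}
for all $t$ and all jointly Gaussian $Y_1,Y_2$, each distributed as some $Y^E$. Taking $Y_2=0$ gives
\begin{equation}\label{Fq}
\E F^q\le C_qB^{\max(q,1)}H_q^q .
\end{equation}

\begin{Proposition}\label{prop:block}
Let $p\ge1$, $0<q\le2$ and $na^4\le B\le N^{\gamma/2}$. For every test function $\varphi$,
\[
\E|S(\varphi)-S_B(\varphi)|^q\le CNB^{-c}H_q^q .
\]
Here $c>0$ depends only on $q$ and $\kappa$, and $C$ depends on $\varphi$ only through bounds on its support and H\"older norm.
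\end{Proposition}

\subsection{Propagation of an Isolated Peak}\label{sec:peak}

In this subsection and the next we also assume the following.

\begin{Assumption}\label{A3}
$p>1$ and $\sum_mp^{-m}j_m<\infty$.
\end{Assumption}

This allows any polynomial growth of $j_m$, and it implies $a=e^{o(n)}$. Given $R\ge1$, put
\[
r_m=R+2a_m,\qquad I_m=[-r_m,r_m],\qquad w_m(y)=\int_{I_m}U_my .
\]
The first lemma says that a peak which dominates its background is never cancelled by the oscillations of the wavelet.

\begin{Lemma}\label{lem:persist}
There is $C_1$ such that the following holds with $\Lambda_k(R)=C_1\sum_{m\ge k}p^{-m}\ln r_{m+1}$. If $|y|\le d$ outside $[-R,R]$ and $A:=\|G_{k+1}y\|_\infty\ge C_0d\,e^{\Lambda_k(R)}$, then
\[
w_m(y)\ge\big(Ae^{-\Lambda_k(R)}\big)^{p^m}\qquad\text{for all }m\ge k .
\]
\end{Lemma}

By Assumption \ref{A3}, $\Lambda_k(R)\to0$ as $k\to\infty$. Define the gain of the first $m$ layers by
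\[
\sigma_m=\sup_{\|h\|_2\le1}\|G_m(g\star h)\|_\infty .
\]

\begin{Lemma}\label{lem:gain}
The limit $\sigma=\lim_m\sigma_m$ exists and lies in $(0,\infty)$. Put $\delta=\sigma/(20C_0)$. There are $\eps_0\in(0,\sigma/10)$, $k_0\geq 1$ and $R_0\ge1$ such that:
\begin{itemize}
\item[(a)] if $m\ge k_0$ and $\|G_my\|_\infty>\sigma-\eps_0$, then $\|G_{k_0}y\|_\infty>\sigma-2\eps_0$;
\item[(b)] if $\|h\|_2\le1$ and $G_{k_0}(g\star h)(x)\ge\sigma-3\eps_0$, then $|g\star h(t)|\le\delta/2$ for $|t-x|\ge R_0$.
\end{itemize}
\end{Lemma}

Although $U$ has degree $n$, polynomial accuracy near the peak determines the output mass. Let $\ell=\lfloor n^{1/4}\rfloor$.

\begin{Lemma}\label{lem:stab}
Take $R=R_0$ and fix $C_2>0$. There is an integer $K\geq 1$ with the following property. Suppose that $|y|$ and $|\tilde y|$ are at most $C_2$ on $\R$ and at most $2\delta$ outside $[-R_0,R_0]$, and that
\[
\|G_{M-1}y\|_\infty\ge0.9\sigma,\qquad |y-\tilde y|\le n^{-K}\ \text{ on }[-\ell,\ell].
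\]
Then $w_{M-1}(y)\ge(\sigma/2)^n$ for large $M$, and $w_{M-1}(\tilde y)/w_{M-1}(y)\to1$, uniformly in $y$ and $\tilde y$.
\end{Lemma}

\subsection{The Phase Transition for $p>1$}

Put $\mu_q=(\sigma^2qn/e)^{n/2}$.

\begin{Proposition}\label{prop:ld}
(a) For each $q>0$, $H_q\le\mu_qe^{o(n)}$.

(b) There is $c_0>0$ such that for each $\beta>0$, uniformly in $na^4\le B\le e^{c_0\beta n}$,
\[
\PP\big(F>(\beta\sigma^2n)^{n/2}\big)\ge Be^{-\beta n/2-o(n)} .
\]
\end{Proposition}

These estimates locate the threshold. Let $\mathcal G(t)=\|\psi\|_2^{-1}\int\psi(t-s)\,dZ_2(s)$.

\begin{Theorem}\label{thm:threshold}
Let Assumptions \ref{A1}--\ref{A3} hold, and let $M\to\infty$ with $J=J_M$.

(a) If $\liminf\theta_M>2$, then $\T(2^J\cdot)/v_{M,J}$ converges to $\mathcal G$ in finite dimensional distributions.

(b) If $\limsup\theta_M<2$, then $\T(0)/v_{M,J}\to0$ in probability.
\end{Theorem}

To identify the limit below the threshold we need a finer description of the tail.

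\begin{Proposition}\label{prop:ratio}
Let $Y$ be smooth, $B\ge na^4$ and $\ln B=o(n)$. If $u=u_M$ satisfies $u^{2/n}/(\sigma^2n)\to\beta\in(0,\infty)$, then $\PP(F>u)=e^{-\beta n/2+o(n)}$ and
\[
\frac{\PP(F>zu)}{\PP(F>u)}\to z^{-\beta}\qquad\text{for every }z>0 .
\]
\end{Proposition}

\begin{Theorem}\label{thm:stable}
Let Assumptions \ref{A1}--\ref{A3} hold, let $Y$ be smooth, and let $M\to\infty$ with $\theta_M\to\theta\in(0,2]$. There are constants $b_M=(\theta\sigma^2n)^{n/2}e^{o(n)}$ such that
\[
\frac{2^J}{b_M}\,\T(2^Jt)\ \Longrightarrow\ \int\psi(t-s)\,dZ_\theta(s)
\]
in finite dimensional distributions. Consequently,
\[
\Big(\frac{2^J}{b_M}\Big)^pU[j_1,\dots,j_{M-1},J]X(2^Jt)\ \Longrightarrow\ \Big|\int\psi(t-s)\,dZ_\theta(s)\Big|^p .
\]
\end{Theorem}

\begin{Remark}
For $p=2$, $v_{M,J}^2$ is the mean of the output, which is the normalization used in \cite{LSW22}. Theorem \ref{thm:threshold}(a) then gives the chi-square process $\mathcal G^2$ of that paper. For $0<\theta<2$ the limit in Theorem \ref{thm:stable} has a power tail, so by convergence of types no normalization gives a chi-square limit. Theorem \ref{thm:threshold}(b) also shows that a total variation bound $C_M2^{-J/2}$, valid for all $J>j_{M-1}$, requires $\ln C_M\ge(1-o(1))2^{M-2}$.
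\end{Remark}

\subsection{Normal Approximation for the Modulus}

\begin{Assumption}\label{A4}
$p=1$, and $X$ is a centered stationary Gaussian process with spectral density $f_X(\omega)\ge c(1+|\omega|)^{-C}$. For some $\gamma'>0$, $|\hat\psi(\omega)|+|\hat\psi'(\omega)|\le Ce^{-|\omega|^{\gamma'}}$.
\end{Assumption}

The two stationary examples of Remark \ref{rem:ex} qualify, with $\psi$ any derivative of the bump function $e^{-1/(1-t^2)}1_{|t|<1}$. No growth condition on $(j_m)$ is needed. Put $\Sigma_M=\sum_{m<M}(1+j_m)$.

\begin{Proposition}\label{prop:var}
Under Assumption \ref{A4}, $2^Jv_{M,J}^2\ge2^{-C\Sigma_M}$ for all $M\ge2$ and $J>j_{M-1}$.
\end{Proposition}

\begin{Theorem}\label{thm:modulus}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold. There are $c,C>0$, depending only on $X$, $\psi$ and $j_1$, such that for all $M\ge2$ and $J>j_{M-1}$,
\[
\sup_{x\in\R}\Big|\PP\big(\T(0)\le x\,v_{M,J}\big)-\PP(\mathcal G(0)\le x)\Big|\le2^{C\Sigma_M-cJ}.
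\]
If $cJ-C\Sigma_M\to\infty$, with $M$ fixed or growing, then $\T(2^J\cdot)/v_{M,J}$ converges to $\mathcal G$ in finite dimensional distributions, and the normalized output converges to $|\mathcal G|$.
\end{Theorem}

\begin{Remark}
For $j_m=m$, a large multiple of $M^2$ is a sufficient value of $J$ for the modulus. We do not claim that this order is optimal. Our assumptions on $\psi$ and $X$ are also not those of \cite{LSW22}; in particular, wavelets of unbounded support are not treated.
\end{Remark}

\section{Proof}\label{sec:proof}

\subsection{Proof of Proposition \ref{prop:block}}

Write $\mathcal R=S(\varphi)-S_B(\varphi)=\sum_i\Delta_i$, where
\[
\Delta_i=\int_{B_i}\varphi(t/N)\,UY(t)\,dt-\varphi_iF_i .
\]
Only $O(N/B)$ terms are nonzero. For an integer $t$ at distance $d$ from the endpoints of $B_i$, put $\tau(d)=(1+(d-3a)_+)^{-1/2-\kappa}$. On $[t-3a,t+3a]$, the standard deviation of $Y-Y^{B_i}$ (if $t\in B_i$) or of $Y^{B_i}$ (if $t\notin B_i$) is at most $C\tau(d)$. On $B_i$ we also have $|\varphi(\cdot/N)-\varphi_i|\le C(B/N)^\gamma\le C/B$. By \eqref{Hq}, the contribution of $[t,t+1]$ to $\Delta_i$ has $L^q$ norm at most $CH_q(\tau(d)+1/B)$. There are $3B$ such intervals, and $a\le B^{1/4}$.

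If $q\le1$, subadditivity of $|\cdot|^q$ gives $\E|\Delta_i|^q\le CH_q^qB^{1-q/2}$. Hence $\E|\mathcal R|^q\le CNB^{-q/2}H_q^q$.

If $1<q\le2$, Minkowski's inequality gives $\|\Delta_i\|_q\le CH_qB^{1/2-\kappa}$. Since $\E\mathcal R=0$, we can apply (F1) to the noises of the blocks. Resampling the noise in $B_i$ gives
\[
\mathcal R-\mathcal R^{(i)}=\Delta_i-\Delta_i^{(i)}+\int_{B_i^c}\varphi(t/N)\big(UY-UY^{(i)}\big)(t)\,dt .
\]
The last integral has $L^q$ norm at most $CH_qx_i$, where
\[
x_i=\sum_{t\in\mathbb Z\setminus B_i,\ |t|\le CN}\tau_i(t),\qquad \tau_i(t)=\sup_{|s-t|\le3a}\rho_{B_i}(s).
\]
We have $\tau_i(t)\le C\tau(d)$, and $\tau_i(t)\le CB^{1/2}d^{-1-\kappa}$ for $d\ge6B$. So $\sum_{t\notin B_i}\tau_i(t)\le CB^{1/2-\kappa}$. As $\tau_i(t)=\tau_0(t-iB)$, it follows that $\max_i x_i\le CB^{1/2-\kappa}$ and $\sum_ix_i\le C(N/B)B^{1/2-\kappa}$. Therefore
\[
\E|\mathcal R|^q\le C(N/B)B^{q(1/2-\kappa)}H_q^q\le CNB^{-2\kappa}H_q^q .
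\]

\subsection{Proof of Lemma \ref{lem:persist}}

By \eqref{growth}, $U_my\le d_m:=(C_0d)^{p^m}$ outside $I_m$. Put $b=a_{m+1}$ and $V=(1_{I_m}U_my)\star\psi_{j_{m+1}}$. Then $V$ is supported in $I_{m+1}$, and $|T_{m+1}y-V|\le Ld_m$. By \eqref{moment},
\[
\int V(t)(t/b)^\nu\,dt=c_\psi w_m .
\]
H\"older's inequality turns this into a lower bound for $\|V\|_p$. We obtain
\begin{equation}\label{mass}
w_{m+1}^{1/p}\ge c\,b^{1/p-1}(r_{m+1}/b)^{-\nu-1}w_m-L(2r_{m+1})^{1/p}d_m .
\end{equation}
Also $A^{p^k}=\|T_{k+1}y\|_\infty\le\|\psi\|_\infty w_k+Ld_k$. Since $1\le b\le r_{m+1}$ and $r_{m+1}\ge3$, there is $C'$, depending only on $\psi$ and $p$, such that
\begin{align*}
A^{p^k}\ge r_{k+1}^{C'}d_k&\ \Longrightarrow\ w_k\ge r_{k+1}^{-C'}A^{p^k},\\
w_m\ge r_{m+1}^{C'}d_m&\ \Longrightarrow\ w_{m+1}^{1/p}\ge r_{m+1}^{-C'}w_m .
\end{align*}
Put $l_m=C'p^{-m}\ln r_{m+1}$ and $C_1=2C'$. We claim that
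\[
w_m^{p^{-m}}\ge A\exp\Big(-l_k-\sum_{i=k}^{m-1}l_i\Big),\qquad m\ge k .
\]
The first implication gives the case $m=k$. By the hypothesis on $A$, the right side is at least $C_0d\,e^{l_m}$, so the second implication gives the induction step. The claim implies the lemma.

\subsection{Proof of Lemma \ref{lem:gain}}

By \eqref{growth}, $\sigma_m\le C_0^{p^{1-k}}\sigma_k$ for $m\ge k$, and $\sigma_1\le\|g\|_2$. So $\sigma$ exists and is finite.

To see that $\sigma>0$, note that $\hat g$ is continuous and not identically zero. Take a real Schwartz function $y\ne0$ such that $\hat y$ has compact support in $\{\hat g\ne0\}$. Then $y=g\star h$ with $h\in L^2$. The Fourier transform of $|y|^p$ does not vanish near $0$, and $\hat\psi$ has isolated zeros, so $\|G_2y\|_\infty>0$. Now $e^{\Lambda_1(R)}\le CR^C$, while $\sup_{|t|>R}|y(t)|$ decays faster than any power of $R$. Hence Lemma \ref{lem:persist} applies with $k=1$ and some large $R$. Since $\|G_my\|_\infty\ge(w_m/2r_m)^{p^{-m}}$ and $p^{-m}\ln r_m\to0$, we get $\sigma>0$.

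Choose $\eps_0<\sigma/10$ so small that
\[
1-\Big(\frac{\sigma-4\eps_0}{\sigma+\eps_0}\Big)^2\le\Big(\frac{\delta}{4\|g\|_2}\Big)^2 .
\]
Choose $k_0$ so large that $\sigma_{k_0}\le\sigma+\eps_0$ and that \eqref{growth} implies (a).

For (b), we may take $x=0$. Put $h_1=h1_{[-R',R']}$. As $R'\to\infty$, $g\star(h-h_1)\to0$ on $[-2a_{k_0},2a_{k_0}]$, uniformly in $\|h\|_2\le1$. By uniform continuity there is $R'$, independent of $h$, such that $G_{k_0}(g\star h_1)(0)\ge\sigma-4\eps_0$. Homogeneity gives $\|h_1\|_2\ge(\sigma-4\eps_0)/(\sigma+\eps_0)$. Hence $\|h-h_1\|_2\le\delta/(4\|g\|_2)$. For $|t|\ge R_0$,
\[
|g\star h(t)|\le\delta/4+\|g1_{\{|s|\ge R_0-R'\}}\|_2,
\]
which is at most $\delta/2$ if $R_0$ is large.

\subsection{Proof of Lemma \ref{lem:stab}}

Fix $k$ so large that $\|G_{k+1}y\|_\infty\ge0.8\sigma$, by \eqref{growth}, and that $e^{\Lambda_k(R_0)}\le1.6$. Lemma \ref{lem:persist} with $d=2\delta$ gives $w_m:=w_m(y)\ge(\sigma/2)^{p^m}$ for $m\ge k$. Outside $I_m$, both $U_my$ and $U_m\tilde y$ are at most $d_m=(\sigma/10)^{p^m}$.

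Again put $b=a_{m+1}$. For all $m$ larger than a fixed constant, $r_{m+1}\le3b$ and $bd_m/w_m\le2^{-p^m}$. For such $m$, \eqref{mass} gives $w_{m+1}^{1/p}\ge c\,b^{1/p-1}w_m$. Define the relative error
\[
\eta_m=\frac1{w_m}\int_{I_m}|U_my-U_m\tilde y| .
\]
By Young's inequality,
\begin{align*}
\|T_{m+1}y-T_{m+1}\tilde y\|_{L^p(I_{m+1})}&\le\|\psi\|_p\,b^{1/p-1}\eta_mw_m+L(6b)^{1/p}d_m\\
&\le C\big(\eta_m+2^{-p^m}\big)w_{m+1}^{1/p}.
\end{align*}
Now use $\big||s|^p-|t|^p\big|\le p|s-t|(|s|+|s-t|)^{p-1}$ and H\"older's inequality. There is $C_3\ge2$, independent of $m$, such that
\begin{equation}\label{rec}
\eta_{m+1}\le C_3\big(\eta_m+2^{-p^m}\big)\qquad\text{whenever }\eta_m\le1 .
\end{equation}

Choose $K_1$ with $C_3^M\le n^{K_1}$ for all $M\ge2$. Let $m_*$ be the least integer with $2^{-p^{m_*}}\le n^{-K_1-1}$. Then $m_*\to\infty$ and $p^{m_*}=O(\ln n)$. By Assumption \ref{A3}, $a_{m_*}=n^{o(1)}$. So for large $M$ we have $m_*<M-1$, and the values of $U_{m_*}$ on $I_{m_*}$ depend only on the input on $[-\ell,\ell]$. By \eqref{lip},
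\[
\eta_{m_*}\le C^{p^{m_*}}n^{-K}\le n^{K_2-K},
\]
with $K_2$ independent of $K$. Take $K\ge K_1+K_2+1$. Induction using \eqref{rec} gives
\[
\eta_m\le(m-m_*+1)\,C_3^{m-m_*}n^{-K_1-1}\le M/n,\qquad m_*\le m\le M-1 .
\]
Since $M/n\to0$, the lemma follows.

\subsection{Proof of Proposition \ref{prop:ld}}

{\bf (a)} Fix $k$ and $\bar\sigma>\sigma'>\sigma_k$. Let $I=[t-2a_k,t+1+2a_k]$, let $\Gamma$ be a grid of mesh $\eta<1$ in $I$, and put
\[
\zeta=\max\Big(\|h_\Gamma\|_2,\ \sqrt\eta\,\sup_I|(Y^E)'|\Big).
\]
By \eqref{interp} with $s=1$, $Y^E/\zeta$ is within $C\sqrt\eta$ of $g\star(h_\Gamma/\zeta)$ on $I$. For small fixed $\eta$, uniform continuity and homogeneity give $G_kY^E\le\sigma'\zeta$ on $[t,t+1]$. Decreasing $\eta$ if necessary, \eqref{sup} and \eqref{chi} yield
\begin{equation}\label{tailk}
\PP\Big(\sup_{[t,t+1]}G_kY^E>r\Big)\le Ce^{-r^2/(2\bar\sigma^2)}
\end{equation}
for all $r>0$, $t$ and $E$.

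Let $Y_1,Y_2$ be as in \eqref{Hq}. Let $A_l$ be the maximum of $G_lY_1$ and $G_lY_2$ on $[t-5a,t+5a]$. By \eqref{growth} and \eqref{lip},
\[
\int_t^{t+1}|UY_1-UY_2|\le(pL)^M\big(C_0^{p^{1-k}}A_k\big)^{n-p^{k-1}}(C_0A_1)^{p^{k-1}-1}\int_t^{t+1}\pi_{M-1}\star|Y_1-Y_2| .
\]
Fix $q'>q$. By \eqref{tailk}, a union bound over $e^{o(n)}$ unit intervals, and Stirling's formula,
\[
\big\|A_k^{n-p^{k-1}}\big\|_{q'}\le(\bar\sigma^2q'n/e)^{n/2}e^{o(n)} .
\]
Every fixed moment of $A_1$ is at most $e^{o(n)}$. By Minkowski's inequality, every fixed $L^r$ norm of the last integral is at most a constant times the supremum in \eqref{Hq}. H\"older's inequality now gives
\[
H_q\le C_0^{np^{1-k}}(\bar\sigma^2q'n/e)^{n/2}e^{o(n)} .
\]
Let $q'\downarrow q$, $\bar\sigma\downarrow\sigma_k$ and $k\to\infty$.

{\bf (b)} Fix a small $\eps<\eps_0$. Choose $k\ge k_0$ with $\sigma_{k+1}>\sigma-\eps$ and $e^{-\Lambda_k(R_0)}\ge1-\eps$. Choose a compactly supported $h$ with $\|h\|_2\le1$ such that $y_0=g\star h$ satisfies $\|G_{k+1}y_0\|_\infty>\sigma-\eps$. By Lemma \ref{lem:gain}, after a translation, $|y_0|\le\delta$ outside $[-R_0,R_0]$. By \eqref{growth}, $\|y_0\|_\infty>3\delta$.

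By continuity, there are a bounded interval $I$ and $\eta>0$ such that $\|G_{k+1}y\|_\infty>\sigma-\eps$ for all $y\in y_0+\mathcal A$, where
\[
\mathcal A=\{f:\ \|f\|_\infty\le\delta,\ |f|\le\eta\text{ on }I\}.
\]
For these $y$, Lemma \ref{lem:persist} gives $w_{M-1}(y)\ge((1-\eps)(\sigma-\eps))^n$. Put
\[
r=\frac{\sigma\sqrt{\beta n}}{(1-\eps)(\sigma-2\eps)},\qquad \mathcal E_x=\big\{Y^{B_0}(x+\cdot)/r\in y_0+\mathcal A\big\},\quad x\in[B/4,3B/4].
\]
For large $M$, each $\mathcal E_x$ implies $F>(\beta\sigma^2n)^{n/2}$.

Summing \eqref{sup} over unit intervals gives $\PP(\|Y^{B_0}\|_\infty>\delta r)\le CBe^{-c\delta^2\beta n}$. This tends to zero for $B\le e^{c_0\beta n}$, where $c_0=c\delta^2/2$ depends neither on $\eps$ nor on $\beta$. Thus $\PP(Y^{B_0}(x+\cdot)/r\in\mathcal A)\ge1/2$ for large $M$, and (F2) gives $\PP(\mathcal E_x)\ge\frac12e^{-r^2/2}$.

On $\mathcal E_x$, the set $\{|Y^{B_0}|>2\delta r\}$ is nonempty and lies in $[x-R_0,x+R_0]$. So $\mathcal E_x$ and $\mathcal E_{x'}$ are disjoint when $|x-x'|>2R_0$. The probability in (b) is therefore at least $cBe^{-r^2/2}$. Let $\eps\downarrow0$.

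\subsection{Proof of Theorem \ref{thm:threshold}}

Suppose first that $\liminf n^{-1}\ln N>0$. Take $B=\lceil e^{\eps n}\rceil$ with $\eps>0$ small and fixed. Proposition \ref{prop:ld}(b) with $\beta=2$ gives $\E F^2\ge B\mu_2^2e^{-o(n)}$. By \eqref{Fq},
\[
(\E F)^2\le B^2\mu_1^2e^{o(n)}=B^22^{-n}\mu_2^2e^{o(n)} .
\]
Hence $\Var F\ge B\mu_2^2e^{-o(n)}$. By Propositions \ref{prop:block} and \ref{prop:ld}(a), $\|S(\varphi)-S_B(\varphi)\|_2^2=o((N/B)\Var F)$. Thus, for $\varphi\neq0$,
\begin{equation}\label{var}
\Var S(\varphi)\sim\|\varphi\|_2^2\,\frac NB\Var F\ge N\mu_2^2e^{-o(n)} .
\end{equation}
This is uniform over test functions whose support and H\"older norm are bounded and whose $L^2$ norm is bounded below.

{\bf (a)} Let $2<\theta'<\liminf\theta_M$ and $q>2$. By \eqref{Fq} and \eqref{var}, the Lyapunov ratio of order $q$ of $S_B(\varphi)$ is at most
\[
B^{q-1}N^{1-q/2}(\mu_q/\mu_2)^qe^{o(n)}\le\exp\Big(n\Big[(q-1)\eps-\frac{(q-2)\theta'}4+\frac q2\ln\frac q2+o(1)\Big]\Big).
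\]
As $q\downarrow2$, $\frac q2\ln\frac q2\sim\frac{q-2}2$. So the ratio tends to zero if $q$ is close to $2$ and $\eps$ is then chosen small. By Lyapunov's theorem and \eqref{var}, $S(\varphi)/(Nv_{M,J})$ converges to a centered normal law with variance $\|\varphi\|_2^2/\|\psi\|_2^2$. The Cram\'er--Wold device proves (a).

{\bf (b)} By passing to subsequences, we may assume $\theta_M\to\theta\in[0,2)$. Write $S=S(\psi(-\cdot))=N\T(0)$.

Let $\theta>0$. Apply (F1), or subadditivity if $\theta\le1$, to $S_B$. Together with \eqref{Fq} and Proposition \ref{prop:block}, this gives
\[
\E|S|^\theta\le CNBH_\theta^\theta\le B(\theta\sigma^2n)^{\theta n/2}e^{o(n)} .
\]
By \eqref{var},
\[
\frac{\|S\|_\theta^2}{\Var S}\le\exp\Big(n\Big[\frac{2\eps}\theta+\ln\frac\theta2+1-\frac\theta2+o(1)\Big]\Big).
\]
This tends to zero for small $\eps$, because $\ln x<x-1$ for $x\ne1$.

Let $\theta=0$. Fix a nonzero $\chi\in C_c^\infty$, put $N'=e^{\eps'n}$ with $\eps'>0$, and define
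\[
\varphi_M(s)=(N'/N)^\nu\int\chi(s+Nt/N')\,\psi(t)\,dt .
\]
These test functions converge in $C^1$ to $c_\psi\chi^{(\nu)}/\nu!$, and
\[
\int\varphi_M(s/N')\,UY(s)\,ds=(N'/N)^\nu\int\chi(t/N')\,\T(t)\,dt .
\]
Applying \eqref{var} at the scale $N'$ gives $v_{M,J}\ge(N')^{-\nu-1}\mu_2e^{-o(n)}$. On the other hand, $\E|\T(0)|\le CH_1\le2^{-n/2}\mu_2e^{o(n)}$. Choosing $(\nu+1)\eps'<\frac12\ln2$ completes the proof.

\subsection{Proof of Proposition \ref{prop:ratio}}

The lower bound for $\PP(F>u)$ follows from Proposition \ref{prop:ld}(b). The upper bound follows from Markov's inequality and \eqref{Fq} with $q=\beta$. For the ratio, it suffices to prove that
\begin{equation}\label{oneside}
\liminf\frac{\PP(F>z'u)}{\PP(F>u)}\ge z^{-\beta}\qquad\text{whenever }0<z'<z .
\end{equation}
Indeed, letting $z\downarrow z'$ gives the lower limit. Applying that to the level $z'u$ and the factor $1/z'$ gives the upper limit.

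\emph{Step 1: a good event.} Fix a small $\eps>0$ and put $y=Y^{B_0}/\sqrt{\beta n}$. Let $K$ be given by Lemma \ref{lem:stab} with $C_2=3\|g\|_2+2\delta$, and let $s=4K+3$. For integers $x,x'\in[-B,2B]$ define, with $E=B_0$,
\[
Q_x=[x-\ell,x+2\ell],\qquad\Gamma_x=Q_x\cap\ell^{-1}\mathbb Z,\qquad h_{x,x'}=\frac{h_{\Gamma_x\cup\Gamma_{x'}}}{\sqrt{\beta n}},\qquad h_x=h_{x,x}.
\]
Let $\Omega_0$ be the event on which
\begin{itemize}
\item $|y|\le\delta$ outside $[-B/2,3B/2]$;
\item $|y^{(s)}|\le\sqrt n$ on $[-2B,3B]$;
\item $\|h_{x,x'}\|_2\le1+\eps$ for all $x,x'$.
\end{itemize}
By \eqref{sup} and $B\ge n$, the first two conditions fail with probability at most $e^{-cn^2}$. Since $|\Gamma_x|=O(\sqrt n)$ and $B=e^{o(n)}$, \eqref{chi} shows that the third fails with probability at most $e^{-(1+\eps)^2\beta n/2+o(n)}$. So $\PP(\Omega_0^c)=o(\PP(F>u))$.

On $\Omega_0$, for large $M$, \eqref{interp} gives
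\begin{equation}\label{close}
|y-g\star h_{x,x'}|\le n^{-K}\qquad\text{on }Q_x\cup Q_{x'} .
\end{equation}
In particular $\|y\|_\infty\le2\|g\|_2+\delta$.

\emph{Step 2: there is one peak.} Work on $\Omega_0\cap\{F>u\}$. Then $3B\|Uy\|_\infty\ge(\sigma-o(1))^n$, so
\begin{equation}\label{big}
\|G_{M-1}y\|_\infty\ge\sigma-o(1).
\end{equation}
By Lemma \ref{lem:gain}(a), $\|G_{k_0}y\|_\infty>\sigma-2\eps_0$. By \eqref{growth}, this supremum is attained, and only within distance $2a_{k_0}$ of $[-B/2,3B/2]$. Let $x_0$ be the leftmost maximizer.

For $t\in[-B/2,3B/2]$, put $h=h_{\lfloor x_0\rfloor,\lfloor t\rfloor}/(1+\eps)$. By \eqref{close}, $G_{k_0}(g\star h)(x_0)\ge\sigma-3\eps_0$ if $\eps$ is small and $M$ is large. Lemma \ref{lem:gain}(b), \eqref{close} and the first condition in $\Omega_0$ now give
\begin{equation}\label{one}
|y(t)|\le\delta\qquad\text{for all $t\in\R$ with }|t-x_0|\ge R_0 .
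\end{equation}

For integers $x$, define
\[
\mathcal E_x=\Omega_0\cap\{F>u\}\cap\{x+R_0\le x_0<x+\ell-R_0\}.
\]
Each outcome in $\Omega_0\cap\{F>u\}$ belongs to at least $\ell-2R_0-1$ of these events.

Fix $k$ with $C_0^{-p^{1-k}}\sigma>\max((1-\eps)\sigma_k,\sigma/2)$. By \eqref{growth}, \eqref{big} and \eqref{one}, $G_ky$ is at least $C_0^{-p^{1-k}}\sigma-o(1)$ at some point within distance $R_0+2a_k$ of $x_0$. On $\mathcal E_x$, the same holds for $G_k(g\star h_x)$, by \eqref{close}. Since $G_k(g\star h_x)\le\sigma_k\|h_x\|_2$, we conclude that
\begin{equation}\label{radius}
1-\eps\le\|h_x\|_2\le1+\eps\qquad\text{on }\mathcal E_x .
\end{equation}

\emph{Step 3: dilating the peak.} Put $\lambda=z^{1/n}$. Let $\Phi_x$ multiply the Gaussian coordinates of $h_{\Gamma_x}$ by $\lambda$ and leave the orthogonal part of the noise unchanged. The number $D_x$ of these coordinates is $O(\sqrt n)$. A change of variables and \eqref{radius} give
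\begin{equation}\label{jac}
\begin{split}
\PP(\Phi_x\mathcal E_x)&=\E\Big[1_{\mathcal E_x}\,\lambda^{D_x}\exp\Big(-\tfrac12(\lambda^2-1)\beta n\|h_x\|_2^2\Big)\Big]\\
&\ge(1-o(1))\,z^{-\beta}e^{-3\eps\beta|\ln z|}\,\PP(\mathcal E_x),
\end{split}
\end{equation}
uniformly in $x$. The map $\Phi_x$ replaces $y$ by $\lambda\tilde y$, where
\[
\tilde y=y+(1-\lambda^{-1})(g\star h_x-y).
\]
On $\mathcal E_x$ we have $\|\tilde y-y\|_\infty=O(1/n)$. By \eqref{close}, also $|\tilde y-y|\le n^{-K}$ on $Q_x\supset[x_0-\ell,x_0+\ell]$. So Lemma \ref{lem:stab} applies around $x_0$.

The interval $x_0+I_{M-1}$ lies in $[-B,2B]$. The rest of $[-B,2B]$ contributes at most $3B(\sigma/10)^n=o((\sigma/2)^n)$ to the integrals of $Uy$ and $U\tilde y$. Since $U(\lambda\tilde y)=zU\tilde y$, we get
\[
F\circ\Phi_x=(z+o(1))F>z'u\qquad\text{on }\mathcal E_x .
\]

\emph{Step 4: counting.} By \eqref{growth} and \eqref{big}, $\|y\|_\infty>3\delta$ on $\mathcal E_x$. Together with \eqref{one}, this shows that for an outcome in $\Phi_x\mathcal E_x$, the set $\{|y|>2\delta\}$ is nonempty and lies in $[x,x+\ell)$. So each outcome belongs to at most $\ell$ of the sets $\Phi_x\mathcal E_x$. By \eqref{jac},
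\begin{align*}
\ell\,\PP(F>z'u)&\ge\sum_x\PP(\Phi_x\mathcal E_x)\\
&\ge(1-o(1))\,z^{-\beta}e^{-3\eps\beta|\ln z|}\,(\ell-2R_0-1)\,\PP(F>u).
\end{align*}
Letting $M\to\infty$ and then $\eps\downarrow0$ proves \eqref{oneside}.

\subsection{Proof of Theorem \ref{thm:stable}}

We first choose the block length. Let $c_1=\min(c_0\theta/2,\gamma\theta/8)$. For $na^4\le B\le e^{c_1n}$ put
\[
u(B)=\inf\{x:\PP(F>x)\le B/N\}.
\]
Proposition \ref{prop:ld}(b), applied with $\beta\uparrow\theta$, gives $u(B)\ge(\theta\sigma^2n)^{n/2}e^{-o(n)}$ uniformly in $B$. Also $N\mu_\theta^\theta=(\theta\sigma^2n)^{\theta n/2}e^{o(n)}$. By Propositions \ref{prop:block} and \ref{prop:ld}(a), there are positive $\zeta_M\to0$, independent of $B$ and $\varphi$, such that
\[
\E|S(\varphi)-S_B(\varphi)|^\theta\le C_\varphi B^{-c}e^{\zeta_Mn}u(B)^\theta .
\]
Take $B=\lceil na^4e^{\zeta_Mn/c}\rceil$ and $u=u(B)$. Then $\ln B=o(n)$, and $(S(\varphi)-S_B(\varphi))/u\to0$ in probability. By Proposition \ref{prop:ratio}, $u=(\theta\sigma^2n)^{n/2}e^{o(n)}$. Since $\PP(F>u)\le B/N<\PP(F>z'u)$ for every $z'<1$, the same proposition gives
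\begin{equation}\label{levy}
\frac NB\,\PP(F>zu)\to z^{-\theta},\qquad z>0 .
\end{equation}

\emph{The case $\theta<2$.} Fix $\theta'\in(\theta,2)$. For large $M$,
\[
\PP(F>x/2)\le2^{\theta'}\PP(F>x)\qquad\text{for all }x\in[e^{-n}u,u].
\]
Otherwise a subsequence would contradict Proposition \ref{prop:ratio} for some $\beta\in[\theta e^{-2},\theta]$. Iteration gives $(N/B)\PP(F>zu)\le Cz^{-\theta'}$ for $e^{-n}\le z\le1$. Hence, for $\eta\le1$,
\[
\frac NB\,\E\big[(F/u)^2;F\le\eta u\big]\le Ne^{-2n}+C\eta^{2-\theta'},
\]
and $Ne^{-2n}\to0$. By \eqref{levy}, (F3) applies to $F/u$.

Put $\bar F=F-\E[F;F\le u]$, and let $\Psi$ be the characteristic exponent of $Z_\theta$. Then $(N/B)\log\E e^{i\omega\bar F/u}\to\Psi(\omega)$, locally uniformly in $\omega$. A Riemann sum gives
\[
\E e^{iS_B(\varphi)/u}=\prod_k\E e^{i\varphi_k\bar F/u}\to\exp\Big(\int\Psi(\varphi(s))\,ds\Big)=\E\exp\Big(i\int\varphi\,dZ_\theta\Big).
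\]
This holds for every test function, so the theorem holds with $b_M=u$.

\emph{The case $\theta=2$.} Put $b_M^2=(N/B)\Var(F1_{F\le u})$. By \eqref{levy},
\[
\liminf\frac N{Bu^2}\,\E[F^2;F\le u]\ge\int_0^12z^{-1}dz=\infty .
\]
By \eqref{Fq}, $(N/B)(\E F)^2\le2^{-n}u^2e^{o(n)}$. So $b_M/u\to\infty$. Again by \eqref{Fq}, $b_M\le ue^{o(n)}$.

By \eqref{levy}, among the $O(N/B)$ relevant blocks, both the number with $F_i>u$ and the maximum of $F_i/u$ are bounded in probability. These blocks therefore contribute $o(b_M)$ in probability. The truncated variables are bounded by $u=o(b_M)$. Lindeberg's theorem shows that $S_B(\varphi)/b_M$ converges to a centered normal law with variance $\|\varphi\|_2^2$, as required.

\subsection{Proof of Proposition \ref{prop:var}}

Let $\bar u_m=\E U_mY(0)$ and $\mathcal L_m=m+1+\ln_+(1/\bar u_m)$. We have $\bar u_1>0$. Suppose that $\bar u_m>0$. Take any integer $j>j_m$, and put $b=2^j$ and $T=U_mY\star\psi_j(0)$. We first construct $\Xi$ in the second chaos with
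\begin{equation}\label{CR}
\bar u_m\le2\,\E[T\,\Xi],\qquad\|\Xi\|_2\le C\sqrt b\,\mathcal L_m^{C}.
\end{equation}

For a locally integrable function $\xi$, define the linearized network by
\[
\dot T_1[\xi]=\xi\star\psi_{j_1},\qquad\dot U_l[\xi]=\operatorname{sgn}(T_lY)\,\dot T_l[\xi],\qquad\dot T_{l+1}[\xi]=\dot U_l[\xi]\star\psi_{j_{l+1}},
\]
and put $\dot T[\xi]=\dot U_m[\xi]\star\psi_j(0)$. Then
\[
\dot U_m[\xi](t)=\int\mathcal K(t,s)\,\xi(t+s)\,ds,
\]
where $\mathcal K$ is bounded, vanishes for $|s|>2a_m$, and is jointly stationary with $X$ in $t$. By induction on the layers, $\dot U_m[X]=U_mY$. So $k(s)=\E[\mathcal K(t,s)X(t+s)]$ does not depend on $t$, is supported in $[-b,b]$, and has integral $\bar u_m$.

Let $\phi(t)=c_\psi^{-1}(-t/b)^\nu1_{|t|\le2b}$. By \eqref{moment},
\begin{equation}\label{euler}
\E\,\dot T[\phi X]=\int k(s)\int\psi_j(-t)\,\phi(t+s)\,dt\,ds=\bar u_m .
\end{equation}

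The direction $\phi X$ need not lie in the Cameron--Martin space $\mathcal H$ of $X$, so we smooth it. Let $V$ be a real Schwartz function such that $\hat V=1$ on $[-1,1]$ and $\hat V=0$ outside $[-2,2]$. For $R\ge1$ put $V_R=RV(R\,\cdot)$ and $\xi=V_R\star(\phi X)$. The inequality $\|f\|_1\le C(\|\hat f\|_2+\|\hat f'\|_2)$ and Assumption \ref{A4} give $\|V_R\star\psi_{j_1}-\psi_{j_1}\|_1\le Ce^{-cR^{\gamma'}}$. Since $\|\phi\|_\infty\le C$,
\[
\E\big|\dot T[\xi]-\dot T[\phi X]\big|\le CL^me^{-cR^{\gamma'}} .
\]
This is at most $\bar u_m/2$ for $R=(C\mathcal L_m)^{1/\gamma'}$. The lower bound on $f_X$ gives
\[
\E\|\xi\|_{\mathcal H}^2=C\,\E\int\frac{|\hat\xi|^2}{f_X}\le CR^C\,\E\|\phi X\|_2^2\le CR^Cb .
\]
By (F4), $\langle DT,\xi\rangle_{\mathcal H}=\dot T[\xi]$. Together with \eqref{euler}, this proves \eqref{CR} for $\Xi=D^*\xi$.

Now take $j=j_{m+1}$. By \eqref{CR}, $\bar u_{m+1}=\|T\|_1>0$. Put $r=2+\ln(\|T\|_2/\|T\|_1)$. As $\|T\|_2\le CL^m$, we have $2\le r\le C\mathcal L_{m+1}$. H\"older's inequality, interpolation and (F4) give
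\[
\bar u_m\le2\|T\|_1^{1-2/r}\|T\|_2^{2/r}\|\Xi\|_r\le C\,\bar u_{m+1}\,\mathcal L_{m+1}\,2^{j_{m+1}/2}\mathcal L_m^C .
\]
Therefore
\begin{equation}\label{Lrec}
\mathcal L_{m+1}\le\mathcal L_m+Cj_{m+1}+C\ln\mathcal L_m+\ln\mathcal L_{m+1}.
\end{equation}
Using $\ln x\le x/2$, we first get $\mathcal L_m\le C^m(1+j_m)$. Since $m\le1+j_m$, this gives $\ln\mathcal L_m\le C(1+j_m)$. Substituting back into \eqref{Lrec} gives $\mathcal L_{m+1}\le\mathcal L_m+Cj_{m+1}$. Hence $\mathcal L_{M-1}\le C\Sigma_M$.

Finally, apply \eqref{CR} with $m=M-1$ and $j=J$. By the Cauchy--Schwarz inequality,
\[
2^{J/2}v_{M,J}\ge c\,\bar u_{M-1}\mathcal L_{M-1}^{-C}\ge2^{-C\Sigma_M}.
\]

\subsection{Proof of Theorem \ref{thm:modulus}}

For $p=1$, \eqref{lip} and Minkowski's inequality give $H_2,H_3\le CL^M\le2^{C\Sigma_M}$. We may assume that $J$ exceeds a large multiple of $\Sigma_M$, since otherwise the asserted bound exceeds one for a suitable $C$. Then $B=\lfloor N^{\gamma/8}\rfloor$ is admissible in Proposition \ref{prop:block}.

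Take $\varphi=\psi(-\cdot)$. Propositions \ref{prop:var} and \ref{prop:block} give
\[
\Var S(\varphi)\ge N2^{-C\Sigma_M},\qquad\eta:=\frac{\|S(\varphi)-S_B(\varphi)\|_2^2}{\Var S(\varphi)}\le2^{C\Sigma_M}N^{-c}\le\frac14 .
\]
In particular $\Var F\ge B2^{-C\Sigma_M}$. By the Berry--Esseen theorem for independent summands and \eqref{Fq}, the Kolmogorov distance between the standardized $S_B(\varphi)$ and the standard normal law is at most
\[
\frac{C(N/B)B^3H_3^3}{(N2^{-C\Sigma_M})^{3/2}}\le2^{C\Sigma_M}N^{-1/4}.
\]
The standardized versions of $S(\varphi)$ and $S_B(\varphi)$ differ by at most $2\sqrt\eta$ in $L^2$. By Chebyshev's inequality, replacing one by the other adds at most $C\eta^{1/3}$ to that distance. This proves the bound.

Given the lower bound on $\Var F$, the same estimates hold for every nonzero test function $\varphi$, up to a factor depending on $\varphi$. If $cJ-C\Sigma_M\to\infty$, they show that $S(\varphi)$ is asymptotically normal and that
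\[
\Var S(\varphi)\sim\|\varphi\|_2^2\,\frac NB\Var F\sim\frac{\|\varphi\|_2^2}{\|\psi\|_2^2}\,N^2v_{M,J}^2 .
\]
The Cram\'er--Wold device and the continuous mapping theorem complete the proof.

\end{document}
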